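\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\pd}{pd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The ACM property for Jacobian schemes]
{A short proof of the ACM property for Jacobian schemes of hypersurface
arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian ideal of a hypersurface arrangement in $\PP^n$, and
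let $J^{top}$ be its height two part. Migliore and Nagel proved that $J^{top}$
and its radical are Cohen-Macaulay, provided that the hypersurfaces have
smooth pairwise intersections and none of them contains the supports of two
non-reduced components. We give a short proof of their theorem in full. It
uses the chain rule, one exact sequence and textbook facts, and it needs no
induction on the arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Let $S = K[x_0,\dots,x_n]$, where $K$ is a field of characteristic zero, and
let $\mathcal A \subset \PP^n$ be the hypersurface arrangement defined by a
product $f = f_1 \cdots f_s$ of $s \geq 2$ forms. The partial derivatives of
$f$ generate the Jacobian ideal $J$. Freeness of $\mathcal A$ means that $J$
is a Cohen-Macaulay ideal of height two. Since this often fails just because
$J$ has associated primes of larger height, it is natural to pass to
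$J^{top}$, the intersection of the height two primary components of $J$, and
to ask when it defines an arithmetically Cohen-Macaulay (ACM) scheme.

For hyperplanes, a sufficient condition was found by Migliore, Nagel and
Schenck \cite{MNS}. Migliore and Nagel extended it to hypersurfaces as
follows.

\begin{theorem}[{\cite[Theorem 5.2]{MN}}] \label{main}
Let $n \geq 3$, and assume:
\begin{enumerate}[label=(\roman*)]
\item for $i \neq j$, the ideal $(f_i,f_j)$ defines a smooth subscheme of
codimension two;
\item each $f_i$ lies in the associated prime of at most one non-reduced
component of $J^{top}$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\alph*)]
\item three or more of the $f_i$ that meet in codimension two all have the
same degree;
\item $J^{top}$ and $\sqrt{J^{top}}$ define ACM schemes;
\item if every $f_i$ is smooth, then $\sqrt J$ defines an ACM scheme;
\item the schemes in (b) and (c) are equidimensional unions of complete
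intersections, each supported on some $\VV(f_i,f_j)$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{MN}. It first
determines the saturation of the Jacobian ideal of a product of members of a
pencil. It then establishes arrangement versions of Liaison Addition
\cite{Sw,GM} and Basic Double Linkage \cite{LR}, and uses them to rebuild
$\mathcal A$ through a chain of subarrangements. Our purpose is to give a
simpler proof. We write down a candidate for $J^{top}$, or for its radical,
whose syzygies can be read off directly. They show that the candidate is
Cohen-Macaulay. In particular it is unmixed, so it can be identified by
localizing at primes of height two.

Section \ref{sec:background} fixes notation and states the textbook facts
that we use. Our proof relies on no result of \cite{MN} or \cite{MNS}, and on
no theorem of liaison theory.

Section \ref{sec:components} finds the components of $J^{top}$. Their
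generators are the forms $H_1,H_2$ of \cite[Proposition 3.5]{MN}, and we
invert a Jacobian minor as in the proof of \cite[Theorem 3.6]{MN}. Two
familiar observations remove the rest of the work. First, $H_1$ and $H_2$ are
the partial derivatives of a squarefree binary form, evaluated at two of the
$f_i$. (For the chain rule in the study of free divisors and pencils, see
\cite{BC,D,St}.) This replaces the inductions, the degree count and the flat
base change in \cite[Lemma 3.4, Proposition 3.5]{MN}. Second, the ideal
generated by a function and its derivatives does not change when the function
is multiplied by a unit. This replaces the determinant computation in
\cite[Proposition 4.4]{MN}.

Section \ref{sec:ACM} proves Theorem \ref{main}. One kernel computation takes
the place of the two liaison theorems, their arrangement versions
\cite[Theorem 4.5, Corollary 4.6]{MN} and the concluding induction. Section
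\ref{sec:examples}, which is not needed for the proof, records the minimal
free resolutions that come with it and gives two examples.

The construction in Section \ref{sec:ACM} has several ancestors. When all
components are reduced, our candidate is the ideal of a star or hypersurface
configuration, as in \cite{GHM,GHMN}. The grouping of the factors comes from
\cite{MNS}, and formula \eqref{formula} is what one obtains by unwinding the
inductions in \cite{MNS,MN}. For two summands, \eqref{ses} is the well-known
sequence underlying Schwartau's Liaison Addition (see
\cite[Section 2]{MN2}). Our contribution is to show that the formula can be
proved directly, with no analysis of saturations or of intermediate
arrangements.

\section{Background} \label{sec:background}

Points and zero sets $\VV(-) \subseteq \PP^n$ are taken over an algebraic
closure of $K$. For a form $g$ of positive degree, $\nabla g$ is the vector of
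its partial derivatives and $\Jac(g)$ is the ideal that they generate. Euler's
formula gives $g \in \Jac(g)$. A subscheme of $\PP^n$ is \emph{ACM} if its
homogeneous coordinate ring is Cohen-Macaulay.

\begin{notation}
In Sections \ref{sec:components} and \ref{sec:ACM} we assume $n \geq 3$ and
condition (i) of Theorem~\ref{main}. A \emph{factor} is one of the forms
$f_1,\dots,f_s$. By (i), the factors are pairwise coprime. We set
$J = \Jac(f)$ and
\[
\cP = \{ (f_i,f_j) \mid i \neq j \}.
\]
Different pairs of factors may give the same ideal in $\cP$.
\end{notation}

We recall two standard facts. The first is a consequence of the
Auslander-Buchsbaum formula. Here $\pd$ denotes projective dimension over $S$.

\begin{proposition}[{\cite[Theorem 2.1.5, Proposition 1.4.16]{BH}}] \label{AB}
Let $I \subset S$ be a homogeneous ideal of height two with $\pd I \leq 1$.
Then $S/I$ is Cohen-Macaulay, and all its associated primes have height two.
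\end{proposition}

By the Koszul complex, a complete intersection $I$ of height two has
$\pd I = 1$. The second fact combines the Jacobian criterion with the
connectedness of complete intersections of positive dimension
\cite[Exercise III.5.5]{H}.

\begin{proposition} \label{smooth}
Let $u,v$ be forms defining a smooth codimension two subscheme of $\PP^n$,
$n \geq 3$. Then $(u,v)$ is a prime ideal, and $\nabla u, \nabla v$ are
linearly independent at every point of $\VV(u,v)$.
\end{proposition}

\section{The height two components of the Jacobian ideal}
\label{sec:components}

In this section we describe the components of $J^{top}$ one at a time,
beginning with their supports. Condition (ii) is not used yet.

\begin{lemma} \label{support}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A prime $\fp$ of height two is generated by any two factors that it
contains. If it contains at least three factors, they all have the same
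degree.
\item The ideal $J$ has height two, and $\cP$ is the set of height two primes
containing $J$. If every factor is smooth, then $\sqrt J = \sqrt{J^{top}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f_i,f_j \in \fp$ with $i \neq j$, then $(f_i,f_j) = \fp$, since both
are primes of height two. If $\fp$ contains a third factor $f_k$, then
$\deg f_i \cdot \deg f_k = \deg \VV(\fp) = \deg f_j \cdot \deg f_k$.

(b) We have $f \in J$. At a point where two factors vanish, $\nabla f = 0$.
At a point where only $f_i$ vanishes, $\nabla f$ is a nonzero multiple of
$\nabla f_i$. Hence
\[
\VV(J) = \bigcup_{\fp \in \cP} \VV(\fp) \ \cup \ \bigcup_i \Sing(f_i).
\]
By Proposition \ref{smooth}, $\Sing(f_i)$ misses the hypersurface $\VV(f_j)$
for $j \neq i$. So it is finite, of codimension at least $n \geq 3$. Both
assertions follow from the Nullstellensatz.
\end{proof}

\begin{proposition} \label{component}
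Let $\fp \in \cP$, let $g$ be the product of the $m \geq 2$ factors that lie
in $\fp$, and let $\fq$ be the $\fp$-primary component of $J$. Then $\fq$ is a
complete intersection containing $\Jac(g)$. Moreover, $\fq = \fp$ if and only
if $m = 2$.
\end{proposition}

\begin{proof}
Let $u,v$ be two of the $m$ factors, so $\fp = (u,v)$. By Lemma
\ref{support}(a), any further factor in $\fp$ is a $K$-linear combination of
$u$ and $v$. Thus $g = h(u,v)$, where $h \in K[y,z]$ is a product of $m$
pairwise non-proportional linear forms. Set $A = h_y(u,v)$ and $B = h_z(u,v)$.
We claim that $\fq = (A,B)$.

Since $h$ is a squarefree binary form of degree at least two, the common zero
set of its partial derivatives $h_y,h_z$ is the origin. So $A,B$ have the same
common zeros as $u,v$. Hence $(A,B)$ is a complete intersection with radical
$\fp$, and it is $\fp$-primary by Proposition \ref{AB}.

The chain rule gives
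\[
\nabla g = A \, \nabla u + B \, \nabla v,
\]
so $\Jac(g) \subseteq (A,B)$. By Proposition \ref{smooth}, some $2$-minor of
the matrix with rows $\nabla u, \nabla v$ is not in $\fp$. By Cramer's rule,
the inclusion therefore becomes an equality in $S_\fp$. Now write $f = wg$,
where $w \notin \fp$. Since $f \in J$ and $g \in \Jac(g)$, we get
\[
J S_\fp = (wg, \ w \nabla g + g \nabla w) S_\fp = (g, \nabla g) S_\fp
= (A,B) S_\fp .
\]
Contracting to $S$ proves the claim. Finally, if $m = 2$ then $h = yz$ and
$\fq = (v,u) = \fp$, whereas if $m \geq 3$ then
$\fq \subseteq \fp^2 \subsetneq \fp$.
\end{proof}

\section{The ACM property} \label{sec:ACM}

We now assume (ii) as well, and treat $J^{top}$ and its radical together. Let
$T$ be either of these two ideals.

Let $\fp_1,\dots,\fp_t$ ($t \geq 0$) be the primes in $\cP$ that contain at
least three factors. By Proposition \ref{component}, they are the associated
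primes of the non-reduced components of $J^{top}$. So by (ii), no factor lies
in two of them. For $k \leq t$, let $g_k$ be the product of the factors in
$\fp_k$, and let $\fa_k$ be the $\fp_k$-primary component of $T$. Call the
remaining factors $g_{t+1},\dots,g_r$, and set $\fa_k = S$ for $k > t$. Then
$f = g_1 \cdots g_r$, the $g_k$ are pairwise coprime, and Proposition
\ref{component} gives, for either choice of $T$,
\begin{equation} \label{blocks}
g_k \in \Jac(g_k) \subseteq \fa_k \quad \text{and} \quad \pd \fa_k \leq 1
\qquad (1 \leq k \leq r).
\end{equation}

\begin{theorem} \label{explicit}
The ring $S/T$ is Cohen-Macaulay, and
\begin{equation} \label{formula}
T = \frac{f}{g_1} \, \fa_1 + \dots + \frac{f}{g_r} \, \fa_r .
\end{equation}
\end{theorem}

\begin{proof}
Denote the right-hand side by $I$. We first check that $I S_\fp = T S_\fp$ for
every $\fp \in \cP$.

If $\fp = \fp_k$, then $f/g_k$ is a unit in $S_\fp$, and every other $f/g_l$
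is a multiple of $g_k \in \fa_k$. So $I S_\fp = \fa_k S_\fp = T S_\fp$.
Otherwise $\fp$ contains exactly two factors $f_i,f_j$, and it contains no
$\fa_k$. These two factors belong to different $g_k$, because two factors of
the same $g_k$ generate $\fp_k$. Up to units of $S_\fp$, the forms $f/g_k$ are
therefore $f_i$, $f_j$ and $r-2$ copies of $f_i f_j$. So
$I S_\fp = \fp S_\fp$, which is $T S_\fp$ by Proposition \ref{component}.

Next, consider the surjection $\bigoplus_k \fa_k \to I$ that sends $(a_k)$ to
$\sum_k a_k f/g_k$. If this sum is zero, then $g_k$ divides $a_k f/g_k$, and
hence divides $a_k$. As $g_k \in \fa_k$, the kernel consists exactly of the
vectors $(c_1 g_1,\dots,c_r g_r)$ with $c_k \in S$ and $\sum_k c_k = 0$. Thus
we have an exact sequence
\begin{equation} \label{ses}
0 \longrightarrow S^{r-1} \longrightarrow \fa_1 \oplus \dots \oplus \fa_r
\longrightarrow I \longrightarrow 0,
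\end{equation}
and \eqref{blocks} gives $\pd I \leq 1$.

By the product rule and \eqref{blocks}, $J \subseteq I$. By the first step,
$I$ lies in every $\fp \in \cP$. So $I$ has height two, and Proposition
\ref{AB} shows that $S/I$ is Cohen-Macaulay with all associated primes of
height two. These primes contain $J$, so they belong to $\cP$, as do the
associated primes of $S/T$. Therefore
\[
I = \bigcap_{\fp \in \cP} (I S_\fp \cap S)
  = \bigcap_{\fp \in \cP} (T S_\fp \cap S) = T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Lemma \ref{support}(a), and (b) is Theorem \ref{explicit}. If
every factor is smooth, then $\sqrt J = \sqrt{J^{top}}$ by Lemma
\ref{support}(b), which gives (c). The primary components of $\sqrt{J^{top}}$
are the ideals $(f_i,f_j)$, and those of $J^{top}$ are complete intersections
by Proposition \ref{component}. This is (d).
\end{proof}

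\section{Resolutions and examples} \label{sec:examples}

Keeping track of degrees in \eqref{ses} yields the graded Betti numbers of
both ideals. For hyperplane arrangements, the Betti numbers of $J^{top}$ are
studied in \cite{MN2}, also in cases where (ii) fails.

We keep the assumptions and notation of Section \ref{sec:ACM}. Let
$N = \deg f$ and $e_k = \deg (f/g_k)$. For $k \leq t$, suppose that $\fp_k$
contains $m_k$ factors, of degree $d_k$. Set $\delta_k = (m_k-1)d_k$ if
$T = J^{top}$, and $\delta_k = d_k$ if $T = \sqrt{J^{top}}$.

\begin{corollary}
The graded minimal free resolution of $T$ has the form
\[
0 \to
\begin{array}{c}
S(-N)^{r-1} \\ \oplus \\ \bigoplus_{k \leq t} S(-e_k - 2\delta_k)
\end{array}
\to
\begin{array}{c}
\bigoplus_{k > t} S(-e_k) \\ \oplus \\
\bigoplus_{k \leq t} S(-e_k - \delta_k)^2
\end{array}
\to T \to 0.
\]
\end{corollary}

\begin{proof}
With their gradings, the first two modules in \eqref{ses} are $S(-N)^{r-1}$
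and $\bigoplus_k \fa_k(-e_k)$. For $k \leq t$, the proof of Proposition
\ref{component} shows that $\fa_k$ is a complete intersection of type
$(\delta_k,\delta_k)$. Resolve these ideals by Koszul complexes and take the
mapping cone. It is minimal because each $g_k$ has larger degree than the
generators of $\fa_k$.
\end{proof}

\begin{example}
Let $f = uv(u+v)w$, where $u,v$ are general forms of the same degree and $w$
is a general form of any positive degree. Here $t = 1$, $g_1 = uv(u+v)$,
$g_2 = w$ and $h = yz(y+z)$. Formula \eqref{formula} reads
\begin{align*}
J^{top} & = \big( wv(2u+v), \ wu(u+2v), \ uv(u+v) \big), \\
\sqrt{J^{top}} & = \big( wu, \ wv, \ uv(u+v) \big).
\end{align*}
\end{example}

Our last example explains the convention $s \geq 2$, which is implicit in
\cite[Theorem 5.2]{MN} and which we used in Lemma \ref{support}(b).

\begin{example}
Let $n = 3$, $s = 1$ and $f = a x_0^2 + b x_0 x_1 + c x_1^2$, where $a,b,c$
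are general quadrics in $K[x_2,x_3]$. By Bertini's theorem, $\VV(J)$ consists
of the skew lines $\VV(x_0,x_1)$ and $\VV(x_2,x_3)$. The ideal $J$ contains
$2a x_0 + b x_1$ and $b x_0 + 2c x_1$, and $4ac - b^2 \notin (x_0,x_1)$. So
the component of $J$ on the first line is reduced, and by symmetry so is the
other one. Conditions (i) and (ii) hold vacuously, but $J^{top}$ defines two
skew lines, and these do not form an ACM scheme.
\end{example}

\end{document}
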